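\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf \sc{Renormalization group and QCD sum rules for the tetraquark molecular states}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wang has argued, with numerical evidence from two currents, that meson-meson states cannot saturate the QCD sum rules for color-singlet-color-singlet currents, and that the tetraquark sum rules begin at $\mathcal{O}(\alpha_s^0)$ or $\mathcal{O}(\alpha_s^1)$. Lucha, Melikhov and Sazdjian have replied that the factorizable diagrams are exactly a product of two meson correlators, so that a tetraquark can reside only in the remainder, which begins at $\mathcal{O}(\alpha_s^2)$. We adopt their decomposition and their point-split definition of the current, and take the local limit with the renormalization group. For derivative-free currents with four distinct flavors and arbitrary quark masses there are only two possibilities. In the first, the factorizable part is a vanishing fraction of the correlator, and the nonfactorizable diagrams sum to the complete correlator of an explicit local current, including its $\mathcal{O}(\alpha_s^0)$ term. In the second, which comprises six families of currents, they sum to a nonzero $\mathcal{O}(\alpha_s^1)$ term, which we obtain from a two-loop calculation. The currents studied by Wang, without annihilation diagrams, are of the first kind. For them we also show that no set of physical states reproduces the factorizable part at all scales, and that the sum rule truncated at $\mathcal{O}(\alpha_s^2)$ violates the renormalization group equation at its leading order. The existence and dominance of a tetraquark pole remain assumptions.
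\end{abstract}

PACS number: 12.39.Mk, 12.38.Lg, 11.10.Hi

Key words: Molecular state, QCD sum rules, Renormalization group

\section{Introduction}

The $X(3872)$ \cite{Belle} was the first of many charmonium-like states that lie close to two-meson thresholds and do not fit the quark-antiquark spectrum. Since Ref.\cite{Matheus}, the QCD sum rules \cite{SVZ} with local four-quark currents have been widely used to study them \cite{Review}. Every such current is a combination of products of two color-singlet bilinears. It therefore creates meson pairs as well as tetraquark states, and one has to decide which diagrams belong in the sum rule for a tetraquark.

Kondo, Morimatsu and Nishikawa proposed to subtract the two-hadron-reducible diagrams in the pentaquark sum rules \cite{KMN}. For tetraquarks, Lucha, Melikhov and Sazdjian (LMS) define the current as $\lim_{\delta\to0}j(x)j(x+\delta)$ and cancel the factorizable diagrams against non-interacting mesons. They obtain a ``tetraquark-adequate'' sum rule, which begins with two-gluon exchange at $\mathcal{O}(\alpha_s^2)$ \cite{LMS}.

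Wang \cite{Wang} objected to this. He pointed to nonfactorizable condensate terms of dimension 10, and found numerically for two currents that the meson-meson states with factorized couplings do not saturate the sum rules (see also Refs.\cite{LK,ANR}). He concluded that the tetraquark sum rules begin at $\mathcal{O}(\alpha_s^0/\alpha_s^1)$. LMS answered that their cancellation is an identity, which holds with the condensates included \cite{LMS-comment,LMS-Nc}. Wang did not accept their inference \cite{Wang-comment}, and their selection of diagrams is still advocated \cite{Recent}.

The identity is correct, and so is the counting of diagrams at fixed $\delta$. However, the remaining diagrams contain powers of $\ln\delta$, and the limit $\delta\to0$ cannot be taken order by order. In this article we sum the logarithms and prove three results.
\begin{itemize}
\item In the local limit, the perturbative term of the nonfactorizable part begins at $\mathcal{O}(\alpha_s^0)$ or $\mathcal{O}(\alpha_s^1)$. We determine which for every Dirac structure (Theorem 1). In the first case the tetraquark-adequate sum rule turns into a conventional one.
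\item For a class of currents containing those of Ref.\cite{Wang}, no set of physical states reproduces the factorizable part in the local limit (Theorem 2).
\item The $\mathcal{O}(\alpha_s^2)$ term alone cannot determine a pole residue (Theorem 3).
\end{itemize}
Thus Wang's conclusion on the order follows from the premises of LMS themselves, for the whole class of currents and without a numerical fit. We use the standard assumptions of the field: Wilson's operator product expansion (OPE) \cite{Wilson}, asymptotic freedom and spectral positivity.

Several ingredients are known. The mixing of Lorentz-scalar four-quark operators is known at two loops \cite{BMU,Aebischer}. Wu et al.\ computed one-loop mixing matrices for tetraquark currents and proposed to use the eigenvectors in the sum rules \cite{Wu}; many of the one-loop eigenvalues below appear in these works. Aoki, Balog and Weisz used the renormalization group to study a product of two baryon operators at short distances \cite{ABW}, and we follow their method. The conflict between factorization and scale dependence is familiar from four-quark condensates and weak decays \cite{NT-Buras}. To our knowledge, its consequences for the tetraquark-adequate sum rules have not been worked out.

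In Sect.2 we find the local limit. In Sect.3 we derive the resulting sum rules and treat the two currents of Ref.\cite{Wang}. Sect.4 discusses the hadron side, and Sect.5 concludes. The two-loop calculation is given in the Appendix.

\section{At which order does the nonfactorizable part begin?}

We consider the currents
\begin{equation}
\theta=\sum_\alpha j_\alpha\, j'_\alpha\, ,\qquad j_\alpha=\bar q_1\Gamma_\alpha q_2\, ,\qquad j'_\alpha=\bar q_3\Gamma'_\alpha q_4\, .
\end{equation}
As in Refs.\cite{LMS,LMS-comment,LMS-Nc}, the four flavors are distinct. Their masses are arbitrary. For hidden flavor, this amounts to omitting the annihilation diagrams, in which a quark line begins and ends on the same current, as is also done in Ref.\cite{Wang}. We take $n_f=4$, $5$ or $6$ and write
\begin{equation}\label{beta}
a=\frac{\alpha_s(\mu)}{4\pi}\, ,\qquad \mu\frac{da}{d\mu}=-2\beta_0a^2+\cdots\, ,\qquad 2\beta_0=\frac{50}{3},\ \frac{46}{3},\ 14\, .
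\end{equation}

A bilinear has the type $S$ ($\Gamma=1,\gamma_5$), $V$ ($\gamma_\mu,\gamma_\mu\gamma_5$) or $T$ ($\sigma_{\mu\nu}$). We take $\theta$ to be a component of an irreducible Lorentz tensor, with mirror representations counted together, and require all its terms to have the same unordered pair of types. Such currents span all 256 Dirac structures. The sum of the anomalous dimensions of the two bilinears is then a single function, $\gamma_f=a\gamma_{f0}+a^2\gamma_{f1}+\cdots$.

The point-split current is
\begin{equation}
\theta_\delta(x)=\sum_\alpha\int\frac{d\Omega_n}{2\pi^2}\, j_\alpha\!\left(x+\tfrac{\delta}{2}n\right) j'_\alpha\!\left(x-\tfrac{\delta}{2}n\right)\, .
\end{equation}
The bilinears are renormalized at the scale $\mu$, and we average over the Euclidean unit vector $n$ to keep Lorentz covariance. The correlation function splits exactly into two parts,
\begin{equation}\label{split}
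\langle\theta_\delta\,\theta_\delta^\dagger\rangle=\Pi_f+\Pi_{nf}\, ,\qquad
\Pi_f=\sum_{\alpha\beta}\langle j_\alpha j_\beta^\dagger\rangle\langle j'_\alpha j_\beta^{\prime\dagger}\rangle\, ,
\end{equation}
with the positions and averages understood. For any operator $O$ we define, at $p=(\sqrt s,{\bf 0})$,
\begin{equation}\label{B}
\rho_O(s)=\sum_h(2\pi)^3\delta^4(p-p_h)\,|\langle0|O|h\rangle|^2\, ,\qquad
B[O]=\int_0^{s_0}ds\,\rho_O(s)\,e^{-s/T^2}\, ,
\end{equation}
where $T^2$ is the Borel parameter and $s_0$ is the continuum threshold. Correspondingly, $B[\theta_\delta]=B_f+B_{nf}$. The part $B_f$ has a finite limit as $\delta\to0$, since $\Pi_f$ contains no contraction between nearby points. We denote by $\rho_O^{(0)}$ the spectral density of the free four-quark diagram.

{\bf Firstly}, a single operator $K$ on the Dirac structures controls the one-loop mixing out of the singlet-singlet sector.

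Let $v$ be any color and Dirac structure and $[v]_\mu$ the renormalized local operator,
\begin{equation}\label{RGE}
\mu\frac{d}{d\mu}[v]_\mu=-[\gamma v]_\mu\, ,\qquad \gamma=a\gamma_0+a^2\gamma_1+\cdots\, .
\end{equation}
We use a mass-independent scheme that respects the Lorentz, chiral and charge conjugation symmetries. We choose the one-loop singlet-to-singlet counterterms to be those of the two bilinears. A finite renormalization always achieves this, and the choice is implicit in the statement that $\Pi_{nf}=\mathcal{O}(\alpha_s^2)$.

Split each of $\bar q_1,q_2,\bar q_3,q_4$ into Weyl spinors $L=(\frac12,0)$ and $R=(0,\frac12)$. Put $h_{ij}=\vec\sigma_i\cdot\vec\sigma_j$ for two fields of equal handedness, and $h_{ij}=0$ otherwise. In the Feynman gauge, the exchange of a gluon between the fields $i$ and $j$ gives
\begin{equation}
-g_s^2\,t_i\cdot t_j\int^\Lambda\frac{d^4k}{(2\pi)^4}\frac{(k\!\!\!/\gamma_\mu)_i(k\!\!\!/\gamma_\mu)_j}{k^6}
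=-a\,t_i\cdot t_j\,(1-h_{ij})\ln\Lambda^2+\cdots\, ,
\end{equation}
where the $t_i$ are the color generators. Since $\sum_{i<j}t_i\cdot t_j=-2C_F$, the terms without $h_{ij}$ cancel against the field renormalizations. Hence
\begin{equation}
\gamma_0=-2\sum_{i<j}t_i\cdot t_j\,h_{ij}\, ,
\end{equation}
which is Hermitian in the natural scalar product on the color and spinor indices. Define
\begin{equation}
H=h_{12}+h_{34}\, ,\quad D=h_{13}+h_{24}+h_{14}+h_{23}\, ,\quad K=h_{13}+h_{24}-h_{14}-h_{23}\, .
\end{equation}
In Dirac notation,
\begin{equation}\label{K}
K(\Gamma\otimes\Gamma')=\tfrac14\{\sigma_{\alpha\beta},\Gamma\}\otimes\{\sigma^{\alpha\beta},\Gamma'\}\, .
\end{equation}

Let $\theta^8$ be $\theta$ with $t^A\otimes t^A$ inserted. It is orthogonal to the singlet-singlet structures, and $\|\theta^8\|^2=\frac29\|\theta\|^2$. The operator $t_1\cdot t_2=t_3\cdot t_4$ equals $-\frac43$ on $\theta$ and $\frac16$ on $\theta^8$. The operator $t_1\cdot t_3=t_2\cdot t_4$ sends $\theta$ to $\theta^8$, and $\theta^8$ to $\frac29\theta-\frac13\theta^8$. Color conservation fixes $t_1\cdot t_4=t_2\cdot t_3$. Therefore
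\begin{eqnarray}\label{gamma0}
\gamma_0\,\theta&=&\tfrac83H\theta-2(K\theta)^8\, ,\nonumber\\
\gamma_0\,\theta^8&=&-\tfrac49K\theta+\left[\left(-\tfrac13H+\tfrac32D-\tfrac56K\right)\theta\right]^8\, .
\end{eqnarray}
Here $\frac83H=\gamma_{f0}$, to which a bilinear of type $S$, $V$, $T$ contributes $-8$, $0$, $\frac83$. We call $\theta$ {\it protected} if $K\theta=0$.

{\bf Secondly}, the Dirac structures fall into the classes of Tables \ref{T1} and \ref{T2}.

To all orders, $\gamma$ preserves the handedness of each field and the Lorentz representation. It also commutes with charge conjugation combined with the relabeling $1\leftrightarrow2$, $3\leftrightarrow4$, which separates $ST$ from $TT$. We call the resulting invariant subspaces blocks. A bilinear made of two $L$ fields is a spin singlet $S_L=|0\rangle$ or a triplet $T_L=|b\rangle$, and
\begin{equation}\label{flip}
(\sigma_1-\sigma_2)_b|0\rangle=2|b\rangle\, ,\qquad (\sigma_1-\sigma_2)_b|c\rangle=2\delta_{bc}|0\rangle\, .
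\end{equation}
Up to $L\leftrightarrow R$ and the exchange of the two bilinears, there are four cases.

(i) $(LL)(RR)$. Here $K=D=0$.

(ii) $(LR)(LR)$, the type $VV$. Here $D=-6,-2,2$ in the representations $(0,0)$, $(1,0)$, $(1,1)$. We have $K=D$ if $q_2$ and $q_4$ have equal handedness, and $K=-D$ otherwise. Eq.\eqref{gamma0} gives the eigenvalues $\frac43D,-\frac23D$ and $\frac83D,-\frac13D$, respectively.

(iii) $(LL)(LR)$. In the representation $(\frac32,\frac12)$, $K=0$ and $D=2$. In $(\frac12,\frac12)$, take $\theta$ of type $SV$. Then $K\theta$ has the type $TV$, and $K^2\theta=12\theta$, $D\theta=0$, $DK\theta=-4K\theta$. In the basis $\theta,K\theta,\theta^8,(K\theta)^8$,
\begin{equation}\label{matrix}
\gamma_0=\begin{pmatrix}-8&0&0&-\frac{16}{3}\\[1mm] 0&\frac83&-\frac49&0\\[1mm] 0&-24&1&-10\\[1mm] -2&0&-\frac56&-\frac{19}{3}\end{pmatrix} .
\end{equation}
The eigenvalues are $(-17\pm r)/3$ and $(1\pm r)/3$, with $r=\sqrt{241}$. The lowest has the eigenvector
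\begin{equation}\label{vec}
\theta+b_1K\theta+(b_2\theta+b_3K\theta)^8\, ,\qquad b_1=\frac{16-r}{30}\, ,\quad b_2=\frac{3(53-3r)}{40}\, ,\quad b_3=\frac{r-7}{16}\, .
\end{equation}

(iv) $(LL)(LL)$. By Eq.\eqref{flip}, $K|0,0\rangle=4\sum_b|b,b\rangle$, $K|b,c\rangle=4\delta_{bc}|0,0\rangle$ and $K|0,b\rangle=4|b,0\rangle$. In the scalar block, $H$, $D$, $K$ and hence $\gamma_0$ are twice those of case (iii). For $ST$, $K=\pm4$ and $D=0$. For $TT$ with spin 2 or 1, $K=0$ and $D=4$ or $-4$.

In Table \ref{T1}, $\Delta$ is $\gamma_{f0}$ minus the lowest eigenvalue in the row. It is always positive. The current has a nonzero projection on the corresponding eigenvector. In the rows with two eigenvalues this is because the current is not itself an eigenvector, and in the others it follows from Eq.\eqref{vec} with $b_1\neq0$.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
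type & representation & $K^2$ & eigenvalues of $\gamma_0$ & $\Delta$\\ \hline
$VV$, $K=D$ & $(0,0)$ & 36 & $-8,\ 4$ & $8$\\
 & $(1,0)$ & 4 & $-\frac83,\ \frac43$ & $\frac83$\\
 & $(1,1)$ & 4 & $-\frac43,\ \frac83$ & $\frac43$\\ \hline
$VV$, $K=-D$ & $(0,0)$ & 36 & $-16,\ 2$ & $16$\\
 & $(1,0)$ & 4 & $-\frac{16}3,\ \frac23$ & $\frac{16}3$\\
 & $(1,1)$ & 4 & $-\frac23,\ \frac{16}3$ & $\frac23$\\ \hline
$S_LV$ & $(\frac12,\frac12)$ & 12 & $\frac13(-17\pm r),\ \frac13(1\pm r)$ & $\frac13(r-7)$\\
$T_LV$ & $(\frac12,\frac12)$ & 12 & the same & $\frac13(r+25)$\\ \hline
$S_LS_L$ & $(0,0)$ & 48 & $\frac23(-17\pm r),\ \frac23(1\pm r)$ & $\frac23(r-7)$\\
$T_LT_L$ & $(0,0)$ & 48 & the same & $\frac23(r+25)$\\ \hline
$S_LT_L$, $K=4$ & $(1,0)$ & 16 & $-8,\ 0$ & $\frac83$\\
$S_LT_L$, $K=-4$ & $(1,0)$ & 16 & $-\frac{20}3,\ \frac{16}3$ & $\frac43$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The 144 Dirac structures orthogonal to the kernel of $K$, with $r=\sqrt{241}$. Mirror images and exchanged bilinears are implied.}\label{T1}
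\end{table}

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
type & $S_LS_R$ & $S_LT_R$ & $T_LT_R$ & $T_LV$ & $T_LT_L$ & $T_LT_L$\\ \hline
representation & $(0,0)$ & $(0,1)$ & $(1,1)$ & $(\frac32,\frac12)$ & $(2,0)$ & $(1,0)$\\ \hline
$\gamma_0$ on $\theta$ & $-16$ & $-\frac{16}3$ & $\frac{16}3$ & $\frac83$ & $\frac{16}3$ & $\frac{16}3$\\ \hline
$\gamma_0$ on $\theta^8$ & $2$ & $\frac23$ & $-\frac23$ & $\frac83$ & $\frac{16}3$ & $-\frac{20}3$\\ \hline
$I$ & $-36$ & $-20$ & $-4$ & $12$ & $32$ & $64$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The six protected families, which contain the other 112 Dirac structures. Each block is spanned by $\theta$ and $\theta^8$. The two-loop coefficient $I$ is defined in Eq.\eqref{I}.}\label{T2}
\end{table}

For a protected current we also need the two-loop element
\begin{equation}\label{I}
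\frac{\langle\theta|\gamma_1|\theta\rangle}{\langle\theta|\theta\rangle}=\gamma_{f1}-\frac29\,I\, .
\end{equation}
We calculate $I$ in the Appendix. It is nonzero in all six families.

{\bf Thirdly}, the renormalization group determines $\theta_\delta$ at small $\delta$.

Put $\nu=1/\delta$ and $a_\nu=\alpha_s(\nu)/4\pi$. No operator of dimension below six has the flavor quantum numbers of $\theta$. With the bilinears renormalized at $\nu$, the OPE of their product is therefore $[C(a_\nu)\theta]_\nu$, up to terms of order $\delta$ times powers of $\ln\delta$. The matrix $C=1+\mathcal{O}(a_\nu)$ preserves the blocks. Evolving the bilinears and the four-quark operators to $\mu$, we obtain
\begin{equation}\label{U}
\theta_\delta=[\,U\,C(a_\nu)\,\theta\,]_\mu+o(1)\, ,\qquad \nu\frac{\partial U}{\partial\nu}=U\,\left[\gamma_f(a_\nu)-\gamma(a_\nu)\right]\, ,\qquad U|_{\nu=\mu}=1\, .
\end{equation}
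In terms of $a_\nu$, the equation reads $\partial U/\partial a_\nu=-U(A/a_\nu+A_1+\cdots)$, where
\begin{equation}
A=\frac{\gamma_{f0}-\gamma_0}{2\beta_0}\, ,\qquad A_1=\frac{\gamma_{f1}-\gamma_1}{2\beta_0}-\frac{\beta_1}{\beta_0}A\, ,
\end{equation}
and $\beta_1$ is the two-loop coefficient of the $\beta$ function. We look for a solution $a^{-A}\Phi(a)$ with $\Phi=1+\sum_{n\geq1}a^n\Phi_n$. At each order, $n\Phi_n-[A,\Phi_n]$ is given by the lower orders. In particular,
\begin{equation}\label{Phi1}
\Phi_1-[A,\Phi_1]=-A_1\, .
\end{equation}
By Eq.\eqref{beta} and the tables, no two eigenvalues of $\gamma_0$ in a block differ by a positive integer multiple of $2\beta_0$. The recursion is thus solvable to all orders, and
\begin{equation}\label{master}
\theta_\delta=\left[\Phi(a)^{-1}\,\eta^{A}\,\Phi(a_\nu)\,C(a_\nu)\,\theta\right]_\mu+o(1)\, ,\qquad \eta=\frac{\alpha_s(\mu)}{\alpha_s(1/\delta)}\to\infty\, .
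\end{equation}

Point splitting is not essential here. With $C=1$, Eq.\eqref{master} describes the local operator $[\theta]_\nu$ times the factor $\exp\int_\mu^\nu\gamma_f\,d\ln\nu'$, which keeps $\Pi_f$ fixed. Our statements about $\delta\to0$ therefore also hold for a renormalization scale $\nu\to\infty$.

{\bf Fourthly}, the local limit never begins at $\mathcal{O}(\alpha_s^2)$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Let $K\theta\neq0$. Let $\Delta>0$ be the largest entry of Table \ref{T1} among the rows in which $\theta$ has a component, and let $\mathcal P$ project on the eigenvalue $\gamma_{f0}-\Delta$ of $\gamma_0$. Then $\mathcal P\theta\neq0$ and
\begin{equation}\label{hat}
\lim_{\delta\to0}\eta^{-\Delta/2\beta_0}\,\theta_\delta=\widehat\theta\equiv\left[\Phi(a)^{-1}\mathcal P\theta\right]_\mu=[\mathcal P\theta]_\mu+\mathcal{O}(\alpha_s)\, .
\end{equation}
At fixed $s_0$ and $T^2$,
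\begin{equation}\label{limits}
\lim_{\delta\to0}\eta^{-\Delta/\beta_0}B_f=0\, ,\qquad \lim_{\delta\to0}\eta^{-\Delta/\beta_0}B_{nf}=B[\widehat\theta\,]\, .
\end{equation}
The perturbative spectral density of $\widehat\theta$ is $\rho^{(0)}_{\mathcal P\theta}+\mathcal{O}(\alpha_s)$, and its first term is nonzero.

(b) Let $K\theta=0$. Then $\theta_\delta$ has a finite limit, and in this limit the perturbative nonfactorizable spectral density is
\begin{equation}\label{protected}
\rho_{nf}(s)=\frac{I}{18\beta_0}\,\frac{\alpha_s}{\pi}\,\rho_\theta^{(0)}(s)+\mathcal{O}(\alpha_s^2)\, ,
\end{equation}
with $I\neq0$ from Table \ref{T2}.}

\medskip\noindent{\it Proof.} In Eq.\eqref{master}, write $\Phi(a_\nu)C(a_\nu)\theta=\theta+\mathcal{O}(1/\eta)$. The correction contributes $\mathcal{O}(\eta^{\Delta'/2\beta_0-1})$, where $\Delta'$ is the largest eigenvalue of $\gamma_{f0}-\gamma_0$ in the blocks in which $\theta$ has a component.

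(a) In a block of Table \ref{T1}, that eigenvalue is at most $\Delta+\frac43$; the excess can occur only for $ST$ with $K=-4$. In a block of Table \ref{T2} it is at most $12$. Since $2\beta_0\geq14$, we have $\Delta'-2\beta_0<\Delta$. The correction is thus negligible against $\eta^A\theta=\eta^{\Delta/2\beta_0}(\mathcal P\theta+o(1))$, which proves Eq.\eqref{hat}. It follows that $\eta^{-\Delta/\beta_0}B[\theta_\delta]\to B[\widehat\theta\,]$. As $B_f$ stays bounded, we obtain Eq.\eqref{limits}. The density $\rho^{(0)}_{\mathcal P\theta}$ is the phase-space integral of the square of a nonzero vertex, so it does not vanish.

(b) Now $A\theta=0$ and $\Delta'\leq12<2\beta_0$, so $\theta_\delta\to[\Phi(a)^{-1}\theta]_\mu$. Take the diagonal element of Eq.\eqref{Phi1}. Since $A$ is Hermitian and annihilates $\theta$, the commutator and the $\beta_1$ term drop out. With Eq.\eqref{I},
\begin{equation}
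\lim_{\delta\to0}\theta_\delta=\left(1+\frac{I}{9\beta_0}\,a\right)[\theta]_\mu+\mathcal{O}(a)\,[\theta^8]_\mu+\mathcal{O}(a^2)\, .
\end{equation}
The perturbative correlator of $[\theta]_\mu$ is $\Pi_f+\mathcal{O}(a^2)$. The mixed correlator of $\theta$ and $\theta^8$ vanishes at order $a^0$ because ${\rm tr}\,t^A=0$. Hence $\rho_{nf}=\frac{2I}{9\beta_0}\,a\,\rho_\theta^{(0)}+\mathcal{O}(a^2)$, which is Eq.\eqref{protected}. \hfill$\square$

\medskip
The factor removed in Eq.\eqref{hat} is an ordinary renormalization constant, as $\eta=1+2\beta_0a\ln(1/\mu\delta)+\cdots$. Independently of any normalization, $B_{nf}/B[\theta_\delta]\to1$ whenever $s_0$ lies above the lowest state coupled to $\widehat\theta$. In case (a) the order is lowered by summing the terms $\alpha_s^n\ln^n\delta$ with $n\geq2$, and in case (b) by summing the terms $\alpha_s^n\ln^{n-1}\delta$.

\section{QCD sum rules with color-singlet-color-singlet currents in the local limit}

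We now follow the prescription of LMS. We remove $\Pi_f$ from both sides and assume that a tetraquark state $X$ is dual to the low-energy part of the remainder,
\begin{equation}\label{Tadequate}
|\langle0|\theta_\delta|X\rangle|^2\exp\left(-\frac{M_X^2}{T^2}\right)=B_{nf}\, .
\end{equation}
For $K\theta\neq0$, we divide by $\eta^{\Delta/\beta_0}$ and let $\delta\to0$ at fixed $s_0$. Theorem 1 gives
\begin{equation}\label{SR}
|\langle0|\widehat\theta|X\rangle|^2\exp\left(-\frac{M_X^2}{T^2}\right)=\int^{s_0}ds\left[\rho^{(0)}_{\mathcal P\theta}(s)+\mathcal{O}(\alpha_s)+{\rm condensates}\right]\exp\left(-\frac{s}{T^2}\right) .
\end{equation}
This is the conventional sum rule for the current $\widehat\theta$, with all of its diagrams. The subtraction of $\Pi_f$ has no effect on it, or on the mass obtained by differentiating with respect to $1/T^2$.

The two currents of Ref.\cite{Wang} are
\begin{eqnarray}
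J_\mu&=&\frac{1}{\sqrt2}\left[\bar ui\gamma_5c\;\bar c\gamma_\mu d+\bar u\gamma_\mu c\;\bar ci\gamma_5d\right] ,\nonumber\\
J_{\mu\nu}&=&\frac{1}{\sqrt2}\left[\bar s\gamma_\mu c\;\bar c\gamma_\nu\gamma_5s-\bar s\gamma_\nu\gamma_5c\;\bar c\gamma_\mu s\right] .
\end{eqnarray}

The $1^{+-}$ current $J_\mu$ has the type $SV$, so $\Delta=(r-7)/3$. Eq.\eqref{K} gives
\begin{equation}
KJ_\mu=-\sqrt2\left[\bar u\sigma_{\mu\nu}c\;\bar c\gamma^\nu\gamma_5d+\bar u\gamma^\nu\gamma_5c\;\bar c\sigma_{\mu\nu}d\right] .
\end{equation}
Projecting on the vector in Eq.\eqref{vec}, we find
\begin{eqnarray}
\mathcal PJ_\mu&=&w\left[J_\mu+b_1KJ_\mu+(b_2J_\mu+b_3KJ_\mu)^8\right] ,\nonumber\\
w&=&\left[1+12b_1^2+\tfrac29\left(b_2^2+12b_3^2\right)\right]^{-1}=\frac7{24}+\frac{97}{24\,r}\approx0.552\, .
\end{eqnarray}
The leading term of Eq.\eqref{SR} is therefore
\begin{equation}
\rho^{(0)}_{\mathcal PJ}=w^2\left[\rho^{(0)}_{J+b_1KJ}+\tfrac29\,\rho^{(0)}_{b_2J+b_3KJ}\right] ,
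\end{equation}
which contains only lowest-order diagrams of singlet-singlet currents.

The $1^{-+}$ state couples to the antisymmetric part $\widetilde J_{\mu\nu}=\frac12(J_{\mu\nu}-J_{\nu\mu})$. It contains only the structures $\gamma_{[\mu}(1\pm\gamma_5)\otimes\gamma_{\nu]}(1\pm\gamma_5)$ with equal signs, so $K=D=-2$ and $\Delta=\frac83$. Eq.\eqref{gamma0} gives
\begin{equation}\label{tensor}
\mathcal P\widetilde J=\tfrac13\widetilde J-\widetilde J^{\,8}\, ,\qquad
\rho^{(0)}_{\mathcal P\widetilde J}=\left(\tfrac19+\tfrac29\right)\rho^{(0)}_{\widetilde J}=\tfrac13\,\rho^{(0)}_{\widetilde J}\, .
\end{equation}
This is the projection on the color-antitriplet diquark. It does not change the Dirac structure, so the factor $\frac13$ holds for arbitrary quark masses. It also multiplies the quark condensate terms without gluons, if vacuum saturation is used. At this accuracy, the resummed tetraquark-adequate sum rule gives exactly the same mass as the conventional sum rule for $\widetilde J_{\mu\nu}$, for every $s_0$ and $T^2$.

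\section{Results and discussions}

\subsection{Meson-meson states and the factorizable part}

Ref.\cite{Wang} measures saturation by the ratio $\kappa$ of the meson-meson contribution, with factorized couplings, to the QCD side. The numerator depends on $\mu$ in the same way as $\Pi_f$. If the complete QCD side is used, with $B[\widehat\theta\,]>0$, Theorem 1 gives for $\mu\to\infty$
\begin{equation}
\kappa(\mu)\propto\alpha_s(\mu)^{\Delta/\beta_0}\to0\, ,\qquad
\frac{\Delta}{\beta_0}=\frac{\sqrt{241}-7}{25}\ \ {\rm for}\ J_\mu\, ,\qquad \frac{\Delta}{\beta_0}=\frac{8}{25}\ \ {\rm for}\ \widetilde J_{\mu\nu}\, ,
\end{equation}
where $n_f=4$. The relation $\kappa=1$ cannot hold at all scales, however many excited meson pairs are included. The next result does not assume factorized couplings.

\medskip\noindent{\bf Theorem 2.} {\it Let $\theta$ have components only in Table \ref{T1}, as $J_\mu$ and $\widetilde J_{\mu\nu}$ do. Let $B_F$ be Eq.\eqref{B} with the sum restricted to any fixed set $F$ of physical states. Then $B_F[\theta_\delta]$ tends to $0$ or to $\infty$ as $\delta\to0$. In particular, it cannot reproduce a nonzero $B_f$.}

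\medskip\noindent{\it Proof.} Expand Eq.\eqref{master} in $a_\nu=a/\eta$ and in the eigenvectors of $A$. This gives a finite sum $\theta_\delta=\sum_p\eta^pO_p+o(1)$, with $O_p$ independent of $\delta$. The exponents are the non-negative numbers of the form $p=(\gamma_{f0}-\lambda)/2\beta_0-n$, where $\lambda$ is an eigenvalue in the relevant blocks and $n=0,1,\ldots$. By Table \ref{T1}, the non-negative values of $\gamma_{f0}-\lambda$ are irrational or belong to $\{\frac23,\frac43,\frac83,\frac{16}3,8,16\}$. None is an integer multiple of $2\beta_0$, so $p=0$ does not occur.

By positivity, $\sqrt{B_F}$ is a seminorm. If $B_F[O_p]=0$ for all $p$, then $B_F[\theta_\delta]\to0$. Otherwise the largest $p$ with $B_F[O_p]\neq0$ dominates, and $B_F[\theta_\delta]\to\infty$. \hfill$\square$

\medskip
Eq.\eqref{split} is thus a separation of diagrams that corresponds to no scale-independent separation of the hadron spectrum. For the protected currents, Eq.\eqref{protected} shows that saturation by non-interacting mesons fails at $\mathcal{O}(\alpha_s)$. In three of the six families the leading perturbative remainder is negative, so it cannot by itself be dual to a pole.

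\subsection{Tetraquark states and the two-gluon diagrams alone}

One could avoid the limit $\delta\to0$ by using a renormalized local current at a hadronic scale and keeping only the $\mathcal{O}(\alpha_s^2)$ term of $B_{nf}$. This does not give a consistent sum rule.

\medskip\noindent{\bf Theorem 3.} {\it (a) By a choice of renormalization scheme, the $\mathcal{O}(\alpha_s^2)$ perturbative term of $B_{nf}$ at given $s_0$ and $T^2$ can be given any real value, while every pole residue changes only by a relative amount $\mathcal{O}(\alpha_s^2)$.

(b) In a fixed scheme, let $K^2\theta=k^2\theta$ with $k\neq0$, and put $\ell=\ln(\mu/\mu_0)$. For arbitrary quark masses, the perturbative spectral density satisfies
\begin{equation}\label{double}
\rho_{nf}(s;\mu)-\rho_{nf}(s;\mu_0)=a^2\left\{\frac89\left[\rho^{(0)}_{K\theta}(s)+k^2\rho^{(0)}_\theta(s)\right]\ell^2+\rho_1(s)\,\ell\right\}+\mathcal{O}(a^3)\, ,
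\end{equation}
where $\rho_1$ does not depend on $\mu$. The coefficient of $\ell^2$ is positive.}

\medskip\noindent{\it Proof.} (a) Replace $[\theta]_\mu$ by $(1+za^2)[\theta]_\mu$ with real $z$, leaving the bilinears unchanged. The residues are multiplied by $1+2za^2+\cdots$. Since $\Pi_f$ is unchanged, $\rho_{nf}$ is shifted by $2za^2\rho_\theta^{(0)}$.

(b) Use the evolution matrix of Eq.\eqref{U} from $\mu_0$ to $\mu$, and put $G=\gamma_{f0}-\gamma_0$. Then
\begin{equation}
U=1+a\ell\,G+a^2\ell^2\left(\tfrac12G^2-\beta_0G\right)+\mathcal{O}(a^2\ell)+\mathcal{O}(a^3)\, .
\end{equation}
By Eq.\eqref{gamma0}, $G\theta=2(K\theta)^8$, and the singlet-singlet part of $G^2\theta$ is $\frac89k^2\theta$. The singlet-octet correlator is $\mathcal{O}(a)$, so at this order it contributes only to $\rho_1$. The square of $a\ell\,G\theta$ gives $4\cdot\frac29\,a^2\ell^2\rho^{(0)}_{K\theta}$. The interference of $\theta$ with $\frac12a^2\ell^2G^2\theta$ gives $\frac89k^2a^2\ell^2\rho_\theta^{(0)}$. The common factor $\exp\int\gamma_f\,d\ln\mu$ affects $\rho_{nf}$ only at $\mathcal{O}(a^3)$. \hfill$\square$

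\medskip
The coefficient of $a^2\ell^2$ is $\frac{32}3\rho^{(0)}_J+\frac89\rho^{(0)}_{KJ}$ for $J_\mu$, and $\frac{64}9\rho^{(0)}_{\widetilde J}$ for $\widetilde J_{\mu\nu}$.

Suppose that the $\mathcal{O}(\alpha_s^2)$ sum rules held at fixed $s_0$ for the singlet-singlet currents of both flavor pairings. These span all the four-quark operators, so every coupling $\langle0|[v]_\mu|X\rangle$ would be $\mathcal{O}(\alpha_s)$. By Eq.\eqref{RGE}, the squared couplings would then be independent of $\mu$ at $\mathcal{O}(\alpha_s^2)$. This contradicts Eq.\eqref{double}. The conventional sum rule has no such problem, since both of its sides obey Eq.\eqref{RGE}.

\subsection{Tetraquark states together with interacting mesons}

The limit in Theorem 1 is approached slowly. For the tensor current, the two color projections have the weights $\frac13$ and $\frac23$. Eq.\eqref{master} then sums all the leading logarithms of the perturbative term, for $n_f=4$, into
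\begin{equation}\label{LL}
\frac{\rho_{nf}}{\rho_f}=\frac13\,\eta^{8/25}+\frac23\,\eta^{-4/25}-1\, .
\end{equation}
This is about $0.03$ at $\eta=3$. At hadronic scales the logarithms are a small correction to the conventional sum rule. In the truncated tetraquark-adequate sum rule they are of the same order as the whole perturbative term.

For $N_c$ colors, the weights in Eq.\eqref{LL} become $\frac12(1\mp1/N_c)$ and the exponents become $\pm2(1\pm1/N_c)/\beta_0$, with $\beta_0=(11N_c-2n_f)/3$. At fixed $\eta$ the ratio is $\mathcal{O}(1/N_c^2)$, in agreement with Ref.\cite{LMS-Nc}. At fixed $N_c$ it diverges as $\delta\to0$. The two limits do not commute.

We have not shown that a tetraquark pole exists. The correlator of $\widehat\theta$ also contains the interacting meson pairs, and Eq.\eqref{SR} inherits from Eq.\eqref{Tadequate} the assumption that the pole dominates below $s_0$. Our results neither establish the masses quoted in Ref.\cite{Wang} nor remove the large-$N_c$ objection to pole dominance. They show that the two-meson contribution has to be treated with its interactions, because subtracting $\Pi_f$ does not eliminate it.

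\section{Conclusion}

We have determined the local limit of the nonfactorizable diagrams for all Dirac structures of the derivative-free color-singlet-color-singlet currents with distinct flavors. If $K\theta\neq0$, they sum to the complete correlator of the current $\widehat\theta$, which begins at $\mathcal{O}(\alpha_s^0)$. If $K\theta=0$, they sum to a term of $\mathcal{O}(\alpha_s^1)$ with the coefficients of Table \ref{T2}. The order advocated in Ref.\cite{Wang} therefore results even when the factorizable diagrams are discarded as LMS prescribe. For the currents of Table \ref{T1}, the factorizable part is not the contribution of any fixed set of physical states, and the two-gluon diagrams alone do not give a sum rule compatible with the renormalization group.

\section*{Appendix}

Here we calculate the coefficient $I$ of Eq.\eqref{I}. Call the two bilinears $A$ and $B$. At order $g_s^4$, a nonfactorizable singlet-to-singlet vertex diagram has two gluons, each with one end on $A$ and the other on $B$. All other diagrams connecting $A$ and $B$ contain ${\rm tr}\,t^A=0$. The color factor is $\frac29$ times a product of abelian charges $\pm1$.

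We work in four Euclidean dimensions, in the Landau gauge and at zero external momenta. The gluon momenta are restricted to $\lambda<|k|,|l|<\Lambda$. A change of either regulator adds a constant matrix $a\,R$ to the one-loop vertex, and changes the single logarithm of these diagrams by terms $R\gamma_0$ or $\gamma_0R$ with an octet intermediate state. Their diagonal elements vanish for $K\theta=0$, by Eq.\eqref{gamma0} and Hermiticity. The result is therefore independent of the regulators.

Represent four-vectors by quaternions, with imaginary units $e_b=-i\sigma_b$. Then $k\!\!\!/\,\varepsilon\!\!\!/$ acts as $k\bar\varepsilon$ on an $L$ spinor and as $\bar k\varepsilon$ on an $R$ spinor. Absorbing one transverse gluon multiplies an $L$ field by the imaginary quaternion $u=k\bar\varepsilon_k/k^2$ or $v=l\bar\varepsilon_l/l^2$. For an $R$ field the factors are $u'=-k^{-1}uk$ and $v'=-l^{-1}vl$. Absorbing both gluons, in either order, multiplies an $L$ field by
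\begin{equation}
\phi=\frac{q}{q^2}\left(\bar k\,uv+\bar l\,vu\right)=-u\cdot v+\frac{q(\bar k-\bar l)}{q^2}\,(u\times v)\, ,\qquad q=k+l\, .
\end{equation}
For an $R$ field, $k$, $l$, $q$ are conjugated and $u,v$ are replaced by $u',v'$.

Choose $k=|k|$ and $l=|l|e^{e_3\vartheta}$, and put $\xi=\ln(l^2/k^2)$. Then $q(\bar k-\bar l)/q^2=p_0+p_3e_3$, where
\begin{equation}
p_0=-\frac{\sinh(\xi/2)}{\cosh(\xi/2)+\cos\vartheta}\, ,\qquad p_3=\frac{\sin\vartheta}{\cosh(\xi/2)+\cos\vartheta}\, .
\end{equation}
For an $R$ field $p_3$ changes sign. Write $n=u\cdot v$, $z=u\times v$, $n'=u'\cdot v'$, $z'=u'\times v'$. We have
\begin{equation}
\phi=-n-p_3z_3-i\vec\sigma\cdot y\, ,\qquad y=p_0\,z+p_3\,e_3\times z\, .
\end{equation}

The two fields of a bilinear have opposite charges, so its two-gluon vertex is $W=\phi^{(1)}+\phi^{(2)}-u^{(1)}v^{(2)}-v^{(1)}u^{(2)}$. Explicitly,
\begin{eqnarray}
W_{S_L}&=&-4n-2p_3z_3\, ,\nonumber\\
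W_{T_L}&=&-\tfrac43n-2p_3z_3-2i\,\vec S\cdot y+2Q_{bc}u_bv_c\, ,\nonumber\\
W_V&=&-n-p_3z_3-n'+p_3z_3'-i\vec\sigma_L\cdot y+({\rm terms\ linear\ in}\ \vec\sigma_R)\, ,
\end{eqnarray}
where $\vec S$ is the spin-1 operator and $Q_{bc}=\{S_b,S_c\}-\frac43\delta_{bc}$. The vertices do not change under $(k,l)\to(-k,-l)$.

The gluon propagators contract $u_bu_c$ into $\delta_{bc}/k^4$ and $v_bv_c$ into $\delta_{bc}/l^4$. We move the denominators into the measure. In our frame $u'=-u$, and $-v'$ is $v$ rotated by $-2\vartheta$ about $e_3$. The contractions are then
\begin{gather}
\overline{n^2}=3\, ,\qquad \overline{nz_3}=0\, ,\qquad \overline{z_3^2}=2\, ,\qquad \overline{y^2}=6p_0^2+4p_3^2\, ,\nonumber\\
\overline{nn'}=1+2\cos2\vartheta\, ,\qquad \overline{z_3n'}=-\overline{nz_3'}=2\sin2\vartheta\, ,\qquad \overline{z_3z_3'}=2\cos2\vartheta\, .
\end{gather}

Averaging over the orientation of the frame keeps the $SU(2)_L\times SU(2)_R$ invariant part of $\overline{W_AW_B}$. Call its eigenvalue $F$. For the first three families of Table \ref{T2} only the spin-independent terms survive. With $\omega=4$ for $S$ and $\omega=\frac43$ for $T$,
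\begin{equation}
F_{LR}=\omega_A\omega_B(1+2\cos2\vartheta)+4(\omega_A+\omega_B)\,p_3\sin2\vartheta-8p_3^2\cos2\vartheta\, .
\end{equation}
For $T_LV$, the spin-dependent term is $-\frac23\,\overline{y^2}\,\vec S\cdot\vec\sigma_L$ with $\vec S\cdot\vec\sigma_L=1$, and
\begin{equation}
F_{TV}=4(1-p_0^2)+\tfrac43p_3^2+\tfrac43(1+2\cos2\vartheta)+\tfrac{20}3\,p_3\sin2\vartheta-4p_3^2\cos2\vartheta\, .
\end{equation}
For $T_LT_L$, put $x=\vec S_A\cdot\vec S_B$, which is $1$ for spin 2 and $-1$ for spin 1. Using $Q^A_{bc}Q^B_{bc}=4x^2+2x-\frac{16}3$,
\begin{eqnarray}
F_{TT}&=&\tfrac{16}3+8p_3^2-\tfrac43\,x\,\overline{y^2}+4Q^A_{bc}Q^B_{bc}\nonumber\\
&=&16(x^2-1)+8x(1-p_0^2)+\left(8-\tfrac{16}3x\right)p_3^2\, .
\end{eqnarray}

The angular average of $1+2\cos2\vartheta$ is zero. In all six families, the angular average of $F$ therefore decays exponentially at large $|\xi|$. Including the symmetry factor $\frac12$, the vertex correction is
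\begin{equation}
\frac12\cdot\frac29\,a^2\int d\ln k^2\,d\ln l^2\;\frac2\pi\int_0^\pi d\vartheta\,\sin^2\vartheta\;F=\frac29\,a^2\,\langle F\rangle\ln\frac\Lambda\lambda+\mathcal{O}(1)\, ,
\end{equation}
where $\langle F\rangle=\int_{-\infty}^\infty d\xi\,\frac2\pi\int_0^\pi d\vartheta\,\sin^2\vartheta\,F$. Comparison with Eqs.\eqref{RGE} and \eqref{I} gives $I=\langle F\rangle$. From
\begin{equation}
\int d\xi\,p_3=4\vartheta\, ,\qquad \int d\xi\,p_3^2=4(1-\vartheta\cot\vartheta)\, ,\qquad 1-p_0^2=p_3^2+2p_3\cot\vartheta\, ,
\end{equation}
we obtain
\begin{equation}
\langle p_3\sin2\vartheta\rangle=\langle p_3^2\cos2\vartheta\rangle=-\tfrac32\, ,\qquad \langle p_3^2\rangle=6\, ,\qquad \langle1-p_0^2\rangle=2\, .
\end{equation}
Therefore
\begin{equation}
I_{LR}=12-6(\omega_A+\omega_B)\, ,\qquad I_{TV}=8+8-10+6=12\, ,\qquad I_{TT}=48-16x\, ,
\end{equation}
which are the six entries of Table \ref{T2}.

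There are two checks. First, for the unprotected scalar $T_LT_L$, $x=-2$ and $F_{TT}\to48=K^2$ at large $|\xi|$. This is the double logarithm required by Eq.\eqref{gamma0}. Second, the Lorentz-scalar family $S_LS_R$ can be compared with Eq.(3.7) of Ref.\cite{BMU}. In the notation used there, the diagonal element is $\gamma_{22}^{(1){\rm SLR}}+\frac13\gamma_{21}^{(1){\rm SLR}}=-\frac{784}3+\frac{80}9n_f$. The two-loop mass anomalous dimension \cite{Tarrach} gives $\gamma_{f1}=-\frac{808}3+\frac{80}9n_f$. The difference is $8$, which equals $-\frac29I$ for $I=-36$.

\end{document}
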